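\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label={\rm(\alph*)}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\title[$F$-injective normal domains need not be $F$-full]{A short proof that $F$-injective normal domains need not be $F$-full}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13D45}
\keywords{$F$-injective rings, $F$-full rings, local cohomology, plane curves}

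\begin{document}

\begin{abstract}
De Stefani, Polstra and Simpson showed that, in every prime characteristic, a geometrically normal $F$-injective local domain can fail to be $F$-anti-nilpotent in dimension two and can fail to be $F$-full in dimension three. We give a short proof of both results from one equation for a smooth plane curve, valid for all primes. The equation has indeterminate coefficients, and the injectivity of Frobenius follows by differentiating with respect to them.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let $(R,\fm)$ be a Noetherian local ring of characteristic $p$. Frobenius acts on each local cohomology module $H^i_\fm(R)$, and $R$ is called \emph{$F$-injective} when all of these actions are injective \cite{Fed83}. Two related conditions concern us. The ring is \emph{$F$-anti-nilpotent} when the actions stay injective modulo every Frobenius-stable submodule, and it is \emph{$F$-full} when each $H^i_\fm(R)$ is generated by the image of Frobenius. By \cite{Ma14,MQ18},
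\[
\text{$F$-pure}\ \Longrightarrow\ \text{$F$-anti-nilpotent}\ \Longrightarrow\ \text{$F$-injective and $F$-full}.
\]
These conditions matter for deformation. If $g\in\fm$ is a nonzerodivisor and $R/gR$ is both $F$-injective and $F$-full, then $R$ is $F$-injective \cite{MQ18}. A recent example of Schwede and Simpson \cite{SS26} shows that the $F$-fullness hypothesis cannot be omitted.

The first $F$-injective rings known to lack the other two properties were not normal; see \cite[Example~2.16]{EH08} and \cite[Example~3.5]{MSS17}. De Stefani, Polstra and Simpson \cite{DSPS26} then found geometrically normal ones. The purpose of this article is to give a simpler proof of their two main theorems, which are as follows.

\begin{Theoremx}[= Theorem \ref{thm:two}]\label{thm:A}
In every prime characteristic there is a two-dimensional local domain, essentially of finite type and geometrically normal over its residue field, that is $F$-injective and is not $F$-anti-nilpotent.
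\end{Theoremx}

\begin{Theoremx}[= Theorem \ref{thm:three}]\label{thm:B}
In every prime characteristic there is a three-dimensional local domain, essentially of finite type and geometrically normal over its residue field, that is $F$-injective and is neither $F$-full nor Cohen--Macaulay.
\end{Theoremx}

Our rings are the local rings at the vertices of cones over $C$ and $C\times\PP^1$, where $C$ is the plane curve
\[
x^{3p-1}y+y^{3p-1}z+\sum_{\mu}t_\mu\mu^p=0.
\]
Here $\mu$ runs over the cubic monomials in $x,y,z$, and the $t_\mu$ are indeterminates. The two parts of the equation have separate roles. The sum makes Frobenius injective on $H^1(C,\cO_C(n))$ for all $n\leq0$, as one sees by differentiating $p-1$ times with respect to the $t_\mu$. The other two terms make $C$ smooth, while involving so few exponents modulo $p$ that the image of Frobenius on $H^1(C,\cO_C)$ lies in a coordinate hyperplane.

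For comparison, the proof in \cite{DSPS26} uses one weighted hypersurface for $p=2$ and another for odd $p$. In each case, injectivity in degree zero is obtained by computing the Frobenius action in a basis. Injectivity in very negative degrees comes from a theorem of Hara \cite{Har95} and a calculation in the Jacobian ideal. Theorem~\ref{thm:B} is then deduced by an inseparable base change, with the help of results from \cite{DDSM21,DM24}. The argument below has no case distinction and needs none of these results. It uses only basic facts on section rings, the cohomology of projective space, and the K\"unneth formula.

Several ingredients come from earlier work. The passage from a hypersurface to the two rings, by a Veronese subring followed by a Segre product with $k[u,v]$, is that of \cite{DSPS26}. Quinlan-Gallego, Simpson and Singh \cite[Theorem~3.1]{QGSS24} forced Frobenius to be injective by attaching indeterminates to $p$-th powers, and Polstra and Simpson \cite{PS26} use the squares of all quadratic monomials in three variables in this way when $p=2$. Those two hypersurfaces are not geometrically reduced over the field generated by the indeterminates. The principle that Frobenius treats a generic combination of generators like the ideal they generate also appears in \cite{HTW20}. Our contribution is the observation that two further monomials make such a hypersurface smooth, while Frobenius remains injective and its image still fails to span.

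The examples of \cite{DSPS26} have two features beyond Theorems~\ref{thm:A} and~\ref{thm:B}: they are defined over $\F_p(t)$, and the two-dimensional one has tensor and Segre squares that are not $F$-injective. Section~\ref{sec:one}, which is not needed for the main theorems, recovers these features from a five-term equation, again for all $p$ at once.

\section{Preliminaries}

In this section $k$ is any field of characteristic $p$. All of the material is standard.

\subsection{Section ring considerations}\label{sec:cones}

Let $X$ be a smooth, geometrically connected projective variety of positive dimension over $k$, and let $\cL$ be a very ample line bundle on $X$. The section ring
\[
B=\bigoplus_{n\geq0}H^0(X,\cL^n)
\]
is a finitely generated algebra over $B_0=k$ of dimension $\dim X+1$. The ring $B\otimes_k\overline{k}$ is the section ring of $X_{\overline{k}}$, so it is a normal domain \cite[Exercise~II.5.14(a)]{Har77}. Thus the localization of $B$ at $\fm=B_+$ is a local domain with residue field $k$, essentially of finite type and geometrically normal over $k$.

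This localization has the same local cohomology as $B$. One has $H^0_\fm(B)=H^1_\fm(B)=0$ and
\begin{equation}\label{eq:cone}
H^{i+1}_\fm(B)=\bigoplus_{n\in\Z}H^i(X,\cL^n)\qquad\text{for }i\geq1;
\end{equation}
see \cite[Section~5.1]{GW78}. Under \eqref{eq:cone}, the Frobenius action is the sum of the maps $F\colon H^i(X,\cL^n)\to H^i(X,\cL^{pn})$, since both raise \v{C}ech cocycles to the $p$-th power. For the same reason, $F(\alpha\otimes\beta)=F(\alpha)\otimes F(\beta)$ in the K\"unneth decomposition of the cohomology of a product.

\subsection{Plane curve considerations}

Let $S=k[x,y,z]$ and $E=\bigoplus_{n}H^2(\PP^2,\cO(n))$. The graded $S$-module $E$ has as a $k$-basis the monomials
\[
x^{-a}y^{-b}z^{-c},\qquad a,b,c\geq1.
\]
The ring $S$ acts by multiplication, with the convention that a monomial having a nonnegative exponent is zero \cite[Theorem~III.5.1]{Har77}. For $\eta\in E$, write $\eta^p$ for the result of raising each term of $\eta$ to the $p$-th power. Then $(g\eta)^p=g^p\eta^p$ for $g\in S$, and $\eta^p\neq0$ whenever $\eta\neq0$.

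Let $C\subseteq\PP^2$ be defined by a form $f$ of degree $d$. Multiplication by $f$ gives an exact sequence $0\to\cO(n-d)\to\cO(n)\to\cO_C(n)\to0$. Since $H^1(\PP^2,\cO(n))=0$ and $(fs)^p=f\cdot f^{p-1}s^p$, we obtain
\begin{equation}\label{eq:curve}
H^1(C,\cO_C(n))=\{\eta\in E_{n-d}\mid f\eta=0\},\qquad F(\eta)=f^{p-1}\eta^p;
\end{equation}
compare the proof of \cite[Proposition~IV.4.21]{Har77}. As $E$ lives in negative degrees,
\begin{equation}\label{eq:vanish}
H^1(C,\cO_C)=E_{-d}\qquad\text{and}\qquad H^1(C,\cO_C(n))=0\ \text{ for }n\geq d.
\end{equation}

\subsection{\texorpdfstring{$F$}{F}-singularities}

Let $(R,\fm)$ be a local ring of characteristic $p$. We use the definitions in the following form; see \cite[Section~2]{MQ18}. Each condition is imposed on $H=H^i_\fm(R)$ for every $i$. The ring $R$ is
\begin{itemize}
\item \emph{$F$-injective} if $F\colon H\to H$ is injective;
\item \emph{$F$-anti-nilpotent} if $F$ is injective on $H/N$ for every submodule $N$ with $F(N)\subseteq N$;
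\item \emph{$F$-full} if $F(H)$ generates $H$ as an $R$-module.
\end{itemize}
The last condition restates the surjectivity of the map $F^*H\to H$, $r\otimes\eta\mapsto rF(\eta)$, where $F^*$ is base change along Frobenius.

\section{The examples}

\begin{example}\label{ex:main}
Let $M$ be the set of the ten monomials of degree three in $x,y,z$. Let $k=\F_p(t_\mu\mid\mu\in M)$, where the $t_\mu$ are indeterminates. Define $C\subseteq\PP^2_k$ by the following form of degree $d=3p$:
\[
f=x^{3p-1}y+y^{3p-1}z+\sum_{\mu\in M}t_\mu\mu^p.
\]
\end{example}

\subsection{A curve with indeterminate coefficients}

\begin{proposition}\label{prop:main}
The curve $C$ of Example~\ref{ex:main} has the following properties:
\begin{enumerate}
\item $C$ is smooth over $k$.
\item $F\colon H^1(C,\cO_C(n))\to H^1(C,\cO_C(pn))$ is injective for every $n\leq0$.
\item The image of $F\colon H^1(C,\cO_C)\to H^1(C,\cO_C)$ does not span $H^1(C,\cO_C)$ over $k$.
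\end{enumerate}
\end{proposition}

\begin{proof}
(a) The only common zero in $\PP^2(\overline{k})$ of $f_z=y^{3p-1}$ and $f_y=x^{3p-1}-y^{3p-2}z$ is $(0:0:1)$, and $f(0,0,1)=t_{z^3}\neq0$.

(b) Let $\eta\in E_{n-3p}$ be nonzero, and let $x^{-a}y^{-b}z^{-c}$ occur in $\eta$. The monomial $x^{a-1}y^{b-1}z^{c-1}$ does not annihilate $\eta$. Its degree is at least $3(p-1)$, so it is divisible by a product $\mu_1\cdots\mu_{p-1}$ with each $\mu_i\in M$. Hence $\mu_1\cdots\mu_{p-1}\eta\neq0$.

Let the derivations $\partial_\mu=\partial/\partial t_\mu$ of $k$ act on $S$ and $E$ through the coefficients. They satisfy the Leibniz rule, they annihilate $p$-th powers, and $\partial_\mu f=\mu^p$. Therefore
\[
\partial_{\mu_1}\cdots\partial_{\mu_{p-1}}\bigl(f^{p-1}\eta^p\bigr)=(p-1)!\,(\mu_1\cdots\mu_{p-1}\eta)^p\neq0.
\]
So $f^{p-1}\eta^p\neq0$, and (b) follows from \eqref{eq:curve}.

(c) Every monomial occurring in $f^{p-1}\eta^p$ is the product of $(x^{3p-1}y)^i(y^{3p-1}z)^j$ and the $p$-th power of a Laurent monomial, for some $i,j\geq0$ with $i+j\leq p-1$. Its exponents of $x$ and $z$ are thus congruent to $-i$ and $j$ modulo $p$. For the basis element
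\[
x^{-(p-1)}y^{-2p}z^{-1}\in E_{-3p}=H^1(C,\cO_C),
\]
this would force $i=j=p-1$, which is impossible. So this basis element has coefficient zero in every $F(\eta)$.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

Let $C=V(f)\subseteq\PP^2_k$ be any curve of degree $d$ with properties (a)--(c) of Proposition~\ref{prop:main}, such as that of Example~\ref{ex:main}. Like every plane curve, it is geometrically connected. Put
\[
\cL=\cO_C(d),\qquad W=H^1(C,\cO_C),\qquad V=\text{the $k$-span of }F(W).
\]
Then $V\neq W$ by (c), and $H^1(C,\cL^n)=0$ for $n>0$ by \eqref{eq:vanish}. Together with (b), this vanishing shows that $F$ is injective on $H^1(C,\cL^n)$ for every $n\in\Z$.

Let $T$ be the section ring of $(C,\cL)$, and let $A$ be that of $(C\times\PP^1,\cL\boxtimes\cO(1))$. Concretely, these are the standard graded rings
\[
T=(S/fS)^{(d)}\qquad\text{and}\qquad A=T\,\#\,k[u,v],
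\]
a Veronese subring and a Segre product. Write $\fn=T_+$ and $\fm=A_+$. By Section~\ref{sec:cones}, $T_\fn$ and $A_\fm$ are local domains with residue field $k$, essentially of finite type and geometrically normal over $k$, and their local cohomology vanishes in cohomological degrees $0$ and $1$.

\begin{theorem}\label{thm:two}
The two-dimensional geometrically normal domain $T_\fn$ is $F$-injective and is not $F$-anti-nilpotent.
\end{theorem}

\begin{proof}
By \eqref{eq:cone}, we have $H^2_\fn(T)=\bigoplus_{n\leq0}H^1(C,\cL^n)$, and $F$ is injective on this module. Its top graded piece $W$ is annihilated by $\fn$, so $V$ is a submodule. Since $F(W)\subseteq V$, the submodule $V$ is $F$-stable, and $F$ vanishes on the nonzero submodule $W/V$ of $H^2_\fn(T)/V$.
\end{proof}

\begin{theorem}\label{thm:three}
The three-dimensional geometrically normal domain $A_\fm$ is $F$-injective and is neither $F$-full nor Cohen--Macaulay.
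\end{theorem}

\begin{proof}
By \eqref{eq:cone} and the K\"unneth formula,
\begin{align*}
[H^2_\fm(A)]_n&=\bigl(H^1(C,\cL^n)\otimes_k H^0(\PP^1,\cO(n))\bigr)\oplus\bigl(H^0(C,\cL^n)\otimes_k H^1(\PP^1,\cO(n))\bigr),\\
[H^3_\fm(A)]_n&=H^1(C,\cL^n)\otimes_k H^1(\PP^1,\cO(n)).
\end{align*}
In the first line, both $H^0$ factors vanish for $n<0$, and both $H^1$ factors vanish for $n>0$. As $H^1(\PP^1,\cO)=0$, we get $H^2_\fm(A)=W$, concentrated in degree zero, and $F$ is injective on it.

An element of $[H^3_\fm(A)]_n$ is uniquely a sum $\sum\eta_{ij}\otimes u^{-i}v^{-j}$ over $i,j\geq1$ with $i+j=-n$, where $\eta_{ij}\in H^1(C,\cL^n)$. Its image $\sum F(\eta_{ij})\otimes u^{-pi}v^{-pj}$ vanishes only if every $\eta_{ij}$ does. Hence $A_\fm$ is $F$-injective.

Finally, $\fm$ annihilates $H^2_\fm(A)=W$, so the submodule generated by $F(W)$ is $V$. Since $V\neq W$, the ring $A_\fm$ is not $F$-full. Since $W\neq0$, it is not Cohen--Macaulay.
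\end{proof}

\subsection{A curve over \texorpdfstring{$\F_p(t)$}{Fp(t)}}\label{sec:one}

Theorems~\ref{thm:A} and~\ref{thm:B} are now proved. We close with a one-parameter variant, which also has the additional properties listed in \cite[Theorem~3.4]{DSPS26}. The alternating tensor at the end of the proof is taken from \cite{QGSS24,DSPS26}.

\begin{proposition}
Let $k=\F_p(t)$, and let $C\subseteq\PP^2_k$ be defined by $f=g_1+g_2+g_3+g_4$, of degree $d=2p$, where
\[
g_1=tx^{p-1}z^{p+1},\qquad g_2=x^{2p-1}z,\qquad g_3=y^{2p-1}z,\qquad g_4=y^{2p}+z^{2p}.
\]
Then $C$ has properties {\rm(a)--(c)} of Proposition~\ref{prop:main}, so Theorems~\ref{thm:two} and~\ref{thm:three} apply to it. Moreover, none of $T\otimes_kk^{1/p}$, $T\otimes_kT$ and $T\,\#\,T$ is $F$-injective.
\end{proposition}

\begin{proof}
(a) If $f-zf_z=(y^2+z^2)^p$ and $f_y=-y^{2p-2}z$ both vanish, then $y=z=0$. But $f_z(1,0,0)=1$.

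(b) Let $\eta\in E$ be nonzero and homogeneous of degree at most $-2p$. Then $f^{p-1}\eta^p$ is a combination, with coefficients in $\F_p^\times$, of the elements
\begin{equation}\label{eq:summand}
g_1^eg_2^ig_3^jg_4^\ell\,\eta^p,\qquad e+i+j+\ell=p-1.
\end{equation}
The terms of \eqref{eq:summand} have coefficients in $t^ek^p$, and their exponents of $x$ and $y$ are congruent to $-(e+i)$ and $-j$ modulo $p$. Since $k=\bigoplus_{e=0}^{p-1}t^ek^p$, there is no cancellation among different quadruples $(e,i,j,\ell)$. It is therefore enough to find one for which \eqref{eq:summand} is nonzero.

Choose $\nu=x^{-a}y^{-b}z^{-c}$ occurring in $\eta$ with $b$ maximal. Every monomial of $S$ of degree at least three is divisible by one of $xz,x^2,y^2,z^2$. Applying this $p-1$ times to $x^ay^bz^{c-1}$, whose degree is at least $2p-1$, gives a quadruple with
\[
e+2i\leq a,\qquad 2j\leq b,\qquad e+2\ell\leq c-1.
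\]
The exponents of $x,y,z$ in $g_1^eg_2^ig_3^jz^{2p\ell}\nu^p$ are
\[
p(e+2i-a)-(e+i),\qquad p(2j-b)-j,\qquad p(e+2\ell-c)+(e+i+j),
\]
and all three are negative, because $a,b\geq1$ and $e+i+j<p$. By the maximality of $b$, no other product of a monomial of $g_4^\ell$ and a monomial of $\eta^p$ equals the Laurent monomial $z^{2p\ell}\nu^p$. So \eqref{eq:summand} is nonzero.

(c) Consider the basis elements $\gamma_1=x^{-(2p-2)}y^{-1}z^{-1}$ and $\gamma_2=x^{-(2p-3)}y^{-1}z^{-2}$ of $W=E_{-2p}$. Both $\gamma_1^p$ and $\gamma_2^p$ are annihilated by $g_3$ and $g_4$. In
\[
(g_1+g_2)^{p-1}=\sum_{e=0}^{p-1}(-t)^ex^{(p-1)(2p-1)-pe}z^{p-1+pe},
\]
only the term $e=0$ acts nontrivially on $\gamma_1^p$, and only the term $e=1$ acts nontrivially on $\gamma_2^p$. This gives $F(\gamma_1)=x^{1-p}y^{-p}z^{-1}$ and $F(\gamma_2)=-tF(\gamma_1)$. The images of a basis of $W$ are thus linearly dependent, so $F(W)$ does not span $W$.

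For the last assertion, Frobenius annihilates the nonzero elements
\[
t^{1/p}\gamma_1+\gamma_2\in W\otimes_kk^{1/p}\qquad\text{and}\qquad\gamma_1\otimes\gamma_2-\gamma_2\otimes\gamma_1\in W\otimes_kW.
\]
They lie in $H^2_\fn(T)\otimes_kk^{1/p}$ and $H^2_\fn(T)\otimes_kH^2_\fn(T)$, the top local cohomology modules of $T\otimes_kk^{1/p}$ and $T\otimes_kT$. By \eqref{eq:cone}, the space $W\otimes_kW=H^2(C\times C,\cO_{C\times C})$ is also the degree zero part of the top local cohomology of $T\,\#\,T$.
\end{proof}

\end{document}
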